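\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\dH}{\dot H}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathsf T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\er}{\mathsf e}
\newcommand{\rat}{\mathfrak r}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|_z}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Space-time fractional equations in linear complexity]
{Approximation of Space-Time Fractional Parabolic Equations in Linear Complexity}
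\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We approximate parabolic equations with a Caputo derivative in time and a fractional power of an elliptic operator in space. The sinc method of Bonito, Lei and Pasciak solves $O(\ln^2(1/h))$ shifted finite element systems on a mesh of size $h$ in $\RR^d$. We show that this count cannot be reduced by any rational approximation on a single mesh, even one adapted to the data.

We then construct a multilevel method whose total cost, linear algebra included, is $O(h^{-d})$ operations. One computation serves all times. The method covers the initial value problem and forcing terms with H\"older regularity in time. Its error is of the order found by Bonito, Lei and Pasciak, without their arbitrarily small loss in the exponent. When this order is limited by the smoothness of the data, it is the best possible for the cost. For one critical relation between the parameters, the bounds for error and cost each carry a factor $\ln(1/h)$.
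\end{abstract}

\subjclass[2020]{65M15, 65M55, 65M60, 65Y20, 35R11}
\maketitle

\section{Introduction}
This paper concerns the cost of the following problem. Let $\Omega\subset\RR^d$, $d\le3$, be a bounded Lipschitz polytope and let $\gamma,\beta\in(0,1)$. For a final time $\TT$, an initial value $v$ and a forcing term $f$, find $u$ with
\begin{equation}\label{e:p}
\partial_t^\gamma u+L^\beta u=f\quad\text{in }(0,\TT]\times\Omega,\qquad u(0)=v .
\end{equation}
Here $\partial_t^\gamma$ is the Caputo derivative, $L$ is a self-adjoint elliptic operator of second order with homogeneous Dirichlet conditions, and $L^\beta$ is its spectral power. In terms of the Mittag-Leffler functions $e_{\gamma,\mu}$, the solution is (see \cite{NOS,BLP})
\begin{equation}\label{e:sol}
u(t)=E(t)v+\int_0^t\tau^{\gamma-1}e_{\gamma,\gamma}(-\tau^\gamma L^\beta)f(t-\tau)\,d\tau,
\qquad E(t):=e_{\gamma,1}(-t^\gamma L^\beta).
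\end{equation}

Bonito, Lei and Pasciak \cite{BLP} discretize \eqref{e:sol} by linear finite elements and a sinc quadrature of a contour integral. Let $\alpha\in(0,1]$ be the index of elliptic regularity, let the data lie in $\dH^{2\delta}$, and measure the error in $\dH^{2s}$, $0\le s\le\frac12$. Their Theorems 4.4 and 5.6 give, for each $\epsilon>0$, the order
\begin{equation}\label{e:old}
h^{2\min\{\alpha_s,\ \beta+\delta-s-\epsilon/2\}},\qquad
\alpha_s:=\tfrac12\big(\alpha+\min\{\alpha,1-2s\}\big).
\end{equation}
Their method solves $O(\ln^2(1/h))$ shifted systems with about $h^{-d}$ unknowns each. For $f\ne0$ it requires $f\in H^2(0,\TT;\dH^{2\delta})$ and a number of load vectors that grows like a power of $1/h$. For instance, an error $h^2$ at a single time takes more than $h^{-d-1}$ operations.

Later work has improved the treatment of the contour integral. Rieder \cite{R} introduced a double exponential rule which exploits additional smoothness of the data. Danczul, Hofreither and Sch\"oberl \cite{DHS} analyzed a rational Krylov method whose poles do not depend on $t$, $\gamma$ or $\beta$. Like most solvers for the stationary problem \cite{BP,H}, these methods apply a rational function to one discrete operator. Melenk and Rieder \cite{MR} obtained exponential convergence with $hp$ finite elements for analytic data. That is a different regime from the data of finite smoothness considered here and in \cite{BLP}.

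Several meshes have been used for the stationary problem. Banjai et al.\ \cite{B+} reach the optimal energy rate on polygons by a sparse tensor discretization of the Caffarelli--Silvestre extension, with $O(n\log n)$ unknowns when the mesh in $\Omega$ has $n$. Bespalov and Bulle \cite{BB} adapt a separate mesh to each shifted problem and report large savings in experiments. We know of no earlier method of cost $O(h^{-d})$, either for \eqref{e:p} or for the stationary problem.

Our goal is such a method. Suppose that $\beta+\delta-s$ is positive and different from $\alpha_s$. Set $\alpha^*=\min\{\alpha_s,\beta+\delta-s\}$ and let $\kappa>2\alpha^*/d$. We construct a finite element function $U(t)$ with
\begin{equation}\label{e:main}
\|u(t)-U(t)\|_{\dH^{2s}}\le Ch^{2\alpha^*}\Big(t^{-\gamma}\|v\|_{\dH^{2\delta}}
+\|f\|_{C^\kappa([0,\TT];\dH^{2\delta})}\Big),\qquad 0<t\le\TT .
\end{equation}
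A representation of $U$ on all of $(0,\TT]$ is computed in $O(h^{-d})$ operations, and each evaluation of $U(t)$ takes $O(h^{-d})$ more. Thus \eqref{e:old} holds with $\epsilon=0$, and the cost is of the same order as one elliptic solve by full multigrid. For $d\ge2$ the condition on $f$ is weaker than that of \cite{BLP}.

We write the solution as a sum of differences between consecutive meshes and use few quadrature nodes for the fine ones. This is the principle of multilevel quadrature \cite{He,HPS}. Two further points are needed to remove all logarithms. First, the integrand of each difference is concentrated in a window of bounded length in $\ln|z|$, whose position may move with the mesh. Second, each shifted system can be solved to the required accuracy in $\dH^{2s}$ without a logarithmic number of iterations on the finest meshes.

The result has the following limits. The meshes must be nested. Inner products of the data with basis functions are taken as exact and of unit cost. In the critical case $\beta+\delta-s=\alpha_s$ we obtain either \eqref{e:main} with a factor $\ln(1/h)$ in both error and cost, or the order \eqref{e:old} at linear cost. We do not know whether this loss is necessary. No numerical experiments are reported.

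Section~\ref{s:pre} fixes notation and the contour representation. Section~\ref{s:fem} contains the semi-discrete estimate (Theorem~\ref{t:semi}) and the solver for the shifted systems. Section~\ref{s:hom} treats the case $f=0$. Theorem~\ref{t:hom} bounds the error and the cost, and Proposition~\ref{p:info} shows that the order $\beta+\delta-s$ is optimal. Theorem~\ref{t:lower} shows that rational approximation on a single mesh needs degree at least $c\ln^2(1/h)$ to achieve any algebraic order. Hence no choice of nodes or poles in \cite{BLP,R,DHS} gives a bounded number of solves. Section~\ref{s:nh} treats the forcing term, and \eqref{e:main} is the sum of Theorems~\ref{t:hom} and~\ref{t:nh} with $\theta=1$. Three proofs are deferred to Appendices~\ref{a:res}--\ref{a:lower}.

Unless stated otherwise, constants $c,C>0$ may depend on $\Omega$, $L$, the coarsest mesh and the fixed parameters. They do not depend on the mesh level, the shift $z$, the time or the data. We write $A\simeq B$ for $cB\le A\le CB$.

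\section{Notation and Preliminaries}\label{s:pre}

\subsection{The Operator $L$ and the Dotted Spaces}
Functions are complex valued, and $(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and norm of $L^2(\Omega)$. The operator $L$ is associated with a Hermitian, bounded and coercive form $a(\cdot,\cdot)$ on $H^1_0(\Omega)$. Its eigenvalues are $0<\lambda_1\le\lambda_2\le\cdots$, with orthonormal eigenfunctions $\psi_j$. The space $\dH^\sigma$ has the norm
\[
\|w\|_{\dH^\sigma}^2=\sum_j\lambda_j^\sigma|(w,\psi_j)|^2 .
\]
Let $\HH^\sigma$, $-1\le\sigma\le2$, be the real interpolation scale through $H^{-1}$, $L^2$, $H^1_0$ and $H^2\cap H^1_0$. We make the same regularity assumption as \cite{BLP}.

\begin{assumption}\label{a:reg}
For some $\alpha\in(0,1]$, $L$ is an isomorphism from $\HH^{1+\alpha}$ onto $\HH^{\alpha-1}$.
\end{assumption}

Then $\dH^\sigma=\HH^\sigma$ for $0\le\sigma\le1+\alpha$, with equivalent norms \cite[Proposition 4.1]{BP}.

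\subsection{The Parameters}
Fix $s\in[0,\frac12]$, $\delta\ge0$ and $\theta\in(0,1]$. The parameter $\theta$ allows a weaker singularity at $t=0$ in exchange for less smoothing. Set
\begin{equation}\label{e:par}
\begin{gathered}
\alpha'=\min\{\alpha,1-2s\},\qquad \alpha_s=\tfrac12(\alpha+\alpha'),\qquad \nu=\alpha_s+s-\delta,\\
p=\theta\beta,\qquad \alpha^*=\min\{\alpha_s,\ p+\delta-s\}.
\end{gathered}
\end{equation}
We assume $p+\delta>s$, so that $0<\alpha^*\le1$. The parameters are called \emph{critical} if $p+\delta-s=\alpha_s$, that is, if $p=\nu$. If $\delta>\alpha_s+s$, replacing $\delta$ by $\alpha_s+s$ does not change $\alpha^*$ and leaves the parameters non-critical. For the upper bounds we therefore assume
\[
0\le\delta\le\alpha_s+s\le\tfrac12(1+\alpha),\qquad\text{and so}\quad\nu\ge0 .
\]

\subsection{The Mittag-Leffler Function}
Recall that $e_{\gamma,\mu}(w)=\sum_{j\ge0}w^j/\Gamma(j\gamma+\mu)$. For $\mu\in\RR$ and $|\arg w|\le\pi/2$,
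\begin{equation}\label{e:ml}
|e_{\gamma,\mu}(-w)|\le\frac C{1+|w|},\qquad |e_{\gamma,\gamma}(-w)|\le\frac C{(1+|w|)^2}.
\end{equation}
The first bound is in \cite[Section 1.8]{KST}. The second follows from the first, since $we_{\gamma,\gamma}(w)=e_{\gamma,0}(w)$. The lower bounds will use that $e_{\gamma,1}(-x)>0$ for $x\ge0$ \cite{P} and that \cite[Section 1.8]{KST}
\begin{equation}\label{e:asym}
e_{\gamma,1}(-x)=\frac1{\Gamma(1-\gamma)\,x}+O(x^{-2}),\qquad x\to\infty .
\end{equation}

\subsection{The Contour Representation}
Fix $b\in(0,\lambda_1/4]$ and put
\[
z(y)=b\cosh(y+i\pi/4),\qquad \Pi=\{y\in\mathbb C:|\Im y|\le\pi/8\},\qquad\Sigma=z(\Pi).
\]
The contour $\cC=z(\RR)$, oriented by increasing $y$, is the hyperbola of \cite{BLP}.

\begin{lemma}\label{l:contour}
Let $y\in\Pi$ and $z=z(y)$. Then $|\arg z|\le3\pi/8$, $|z|\simeq e^{|\Re y|}$ and $|z'(y)|\le C|z|$. Moreover, there is a number $\xi$ of modulus one such that
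\begin{equation}\label{e:rot}
\Re\big(\xi(\lambda-z)\big)\ge c_0(\lambda+|z|)\quad\text{for all }\lambda\ge\lambda_1,\qquad c_0:=\tfrac12\sin(\pi/16).
\end{equation}
\end{lemma}
\begin{proof}
Write $z=b(\cosh x\cos\phi+i\sinh x\sin\phi)$ with $x=\Re y$ and $\phi\in[\pi/8,3\pi/8]$. The first claims follow from $|\arg z|\le\phi$, $b\cos\phi\cosh x\le|z|\le b\cosh x$ and $|z'|\le b\cosh x$. For \eqref{e:rot}, conjugation reduces the claim to $x\ge0$. Take $\xi=\sin(\phi/2)+i\cos(\phi/2)$. Using $\cosh x\le1+\sinh x$ twice, we find
\[
\Re\big(\xi(\lambda-z)\big)\ge\sin(\phi/2)\,(\lambda-b+b\sinh x)\ge\sin(\phi/2)\,(\lambda-2b+|z|),
\]
and $2b\le\lambda/2$.
\end{proof}

Let $R(z)=(L-z)^{-1}$. Call $G$ \emph{admissible} if it is an analytic function from $\{\Re z>0\}$ into $\dH^{2\delta}$ with
\[
[G]:=\sup_{|\arg z|\le3\pi/8}|z|^p\|G(z)\|_{\dH^{2\delta}}<\infty .
\]
For such $G$, the integral
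\begin{equation}\label{e:S}
SG:=\frac1{2\pi i}\int_\cC R(z)G(z)\,dz
\end{equation}
converges absolutely in $L^2$ by \eqref{e:rot}. Cauchy's formula gives $(SG,\psi_j)=(G(\lambda_j),\psi_j)$ for all $j$. Define
\[
(\cE_tv)(z)=e_{\gamma,1}(-t^\gamma z^\beta)v,\qquad
(\cW_tf)(z)=\int_0^t\tau^{\gamma-1}e_{\gamma,\gamma}(-\tau^\gamma z^\beta)f(t-\tau)\,d\tau .
\]
We use \eqref{e:ml}, the identity
\[
\int_0^t\frac{\tau^{\gamma-1}\,d\tau}{(1+\tau^\gamma r^\beta)^2}=\frac{t^\gamma}{\gamma(1+t^\gamma r^\beta)},
\]
and the inequality $(1+x)^{-1}\le x^{-\theta}$. They show that both functions are admissible for $t>0$, with
\begin{equation}\label{e:G}
[\cE_tv]\le Ct^{-\gamma\theta}\|v\|_{\dH^{2\delta}},\qquad
[\cW_tf]\le Ct^{\gamma(1-\theta)}\|f\|_{L^\infty(0,t;\dH^{2\delta})}.
\end{equation}
Formula \eqref{e:sol} now reads $u(t)=S\cE_tv+S\cW_tf$.

\section{Finite Element Approximations}\label{s:fem}

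\subsection{Nested Finite Element Spaces}
Let $\cT_0,\cT_1,\dots$ be conforming, uniformly shape regular simplicial meshes, each obtained from the previous one by regular refinement. The elements of $\cT_m$ have diameter $\simeq h_m:=2^{-m}$. Let $\V_m\subset H^1_0$ be the space of continuous piecewise linear functions on $\cT_m$. We assume $\V_0\ne\{0\}$, so that $\dim\V_m\simeq2^{dm}$. The finest level used in a computation is $J$, and $h:=h_J$.

Let $\pi_m$ be the $L^2$ projection onto $\V_m$. Objects with index $-1$, such as $\V_{-1}$ and $\pi_{-1}$, are zero. We use three known facts:
\begin{align}
\|(I-\pi_m)w\|_{\dH^{2\sigma_0}}&\le Ch_m^{2(\sigma-\sigma_0)}\|w\|_{\dH^{2\sigma}},\label{e:approx}\\
\|\chi\|_{\dH^{2s}}&\le Ch_m^{-2s}\|\chi\|,\label{e:inv}\\
a(\chi,\chi)&\simeq\sum_{i=0}^mh_i^{-2}\|(\pi_i-\pi_{i-1})\chi\|^2 .\label{e:bpx}
\end{align}
Here $0\le\sigma_0\le\frac12$, $\sigma_0\le\sigma\le\frac12(1+\alpha)$ and $\chi\in\V_m$. For \eqref{e:approx} and \eqref{e:inv} see \cite[Section 3]{BLP}, and for \eqref{e:bpx} see \cite{BY,O}.

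\subsection{Discrete Resolvents}
Define $L_m$ on $\V_m$ by $(L_m\chi,\phi)=a(\chi,\phi)$ for $\phi\in\V_m$. Its spectrum lies in $[\lambda_1,\infty)$. For $z\in\Sigma$ set
\[
R_m(z)=(L_m-z)^{-1}\pi_m,\qquad D_m(z)=R_m(z)-R_{m-1}(z).
\]
Thus $R_m(z)g$ is the Galerkin approximation of $R(z)g$ for the form $a_z(w,\phi):=a(w,\phi)-z(w,\phi)$. Put $\tn w^2:=a(w,w)+|z|\|w\|^2$. By \eqref{e:rot},
\begin{equation}\label{e:coer}
\Re\big(\xi a_z(w,w)\big)\ge c_0\tn w^2,\qquad|a_z(w,\phi)|\le\tn w\,\tn\phi .
\end{equation}
With $r=|z|$, define
\[
\varepsilon_m=r^{-1/2}h_m^{2\delta}\min\{1,rh_m^2\}^{\alpha/2-\delta},\qquad
\omega_m=r^{-1/2}h_m^{-2s}\min\{1,rh_m^2\}^{\alpha'/2+s}.
\]
As functions of $h_m$, both are continuous and piecewise powers. The exponents are $\alpha$ and $2\delta$ for $\varepsilon_m$, and $\alpha'$ and $-2s$ for $\omega_m$. Hence, for $m\ge1$,
\begin{equation}\label{e:slow}
\varepsilon_{m-1}\le4\varepsilon_m,\qquad\omega_{m-1}\le2\omega_m .
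\end{equation}

The next lemma is a variant of \cite[Lemma 3.2]{BLP} for consecutive levels. It distinguishes between $rh_m^2\le1$ and $rh_m^2>1$, which is what removes the $\epsilon$ in \eqref{e:old}. The proof is in Appendix~\ref{a:res}.

\begin{lemma}[Consecutive Levels]\label{l:res}
Let $z\in\Sigma$, $m\ge0$ and $g\in\dH^{2\delta}$.
\begin{enumerate}[(a)]
\item $\tn{(R(z)-R_m(z))g}+\tn{D_m(z)g}\le C\varepsilon_m\|g\|_{\dH^{2\delta}}$.
\item If $\chi\in\V_m$ and $a_z(\chi,\phi)=0$ for all $\phi\in\V_{m-1}$, then $\|\chi\|_{\dH^{2s}}\le C\omega_m\tn\chi$.
\end{enumerate}
In particular, $\|D_m(z)g\|_{\dH^{2s}}\le C\varepsilon_m\omega_m\|g\|_{\dH^{2\delta}}$.
\end{lemma}

\subsection{A Semi-discrete Estimate}
We first locate the part of the contour that matters on level $m$. Define a set $I_m$ and a number $\eta>0$ by
\begin{equation}\label{e:window}
(I_m,\eta)=\begin{cases}
\big(\{0\},\ p-\nu\big)&\text{if }p>\nu,\\
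\big(\{m\ln4\},\ \min\{p,\nu-p\}\big)&\text{if }p<\nu,\\
\big([0,m\ln4],\ p\big)&\text{if }p=\nu,
\end{cases}
\end{equation}
and put $\Phi_m(x)=\exp(-\eta\dist(|x|,I_m))$. Let $\ell_m=m+1$ in the critical case and $\ell_m=1$ otherwise. Then $\int_\RR\Phi_m\le C\ell_m$.

\begin{lemma}[Localization]\label{l:loc}
For $y\in\Pi$, $r=|z(y)|$ and $m\ge0$,
\[
r^{1-p}\varepsilon_m\omega_m\le Ch_m^{2\alpha^*}\Phi_m(\Re y).
\]
\end{lemma}
\begin{proof}
The left side equals $r^{-p}h_m^{2(\delta-s)}\min\{1,rh_m^2\}^\nu$. If $p>\nu$, then $\alpha^*=\alpha_s$, and since $\nu\ge0$ this quantity is at most $h_m^{2\alpha_s}r^{\nu-p}$. If $p\le\nu$, then $\alpha^*=p+\delta-s$ and it equals
\[
h_m^{2\alpha^*}\min\{(rh_m^2)^{-p},(rh_m^2)^{\nu-p}\}.
\]
Now use $r\simeq e^{|\Re y|}$ and $rh_m^2\simeq e^{|\Re y|-m\ln4}$.
\end{proof}

Define $S_mG$ by \eqref{e:S} with $R_m$ in place of $R$. Then $S_J\cE_tv+S_J\cW_tf$ is the semi-discrete solution of \cite{BLP}, given by \eqref{e:sol} with $L_J$, $\pi_Jv$ and $\pi_Jf$ in place of $L$, $v$ and $f$.

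\begin{theorem}[Space Discretization]\label{t:semi}
For admissible $G$ and $m,J\ge0$,
\begin{align}
\|(S_m-S_{m-1})G\|_{\dH^{2s}}&\le C\ell_mh_m^{2\alpha^*}[G],\label{e:diff}\\
\|(S-S_J)G\|_{\dH^{2s}}&\le C\ell_Jh^{2\alpha^*}[G].\label{e:semi}
\end{align}
\end{theorem}
\begin{proof}
We have $(S_m-S_{m-1})G=\int_\RR g_m(y)\,dy$, where
\[
g_m(y)=\frac{z'(y)}{2\pi i}D_m(z(y))G(z(y)).
\]
Lemmas~\ref{l:contour}, \ref{l:res} and~\ref{l:loc} give
\begin{equation}\label{e:gm}
\|g_m(y)\|_{\dH^{2s}}\le Ch_m^{2\alpha^*}\Phi_m(\Re y)[G],\qquad y\in\Pi,
\end{equation}
and \eqref{e:diff} follows by integration.

For fixed $z$ we have $\varepsilon_m\to0$, so $R_m(z)G(z)\to R(z)G(z)$ in $L^2$. Also $\|R_m(z)G(z)\|\le C|z|^{-1-p}[G]$. By dominated convergence, $S_mG\to SG$ in $L^2$. Hence $(S-S_J)G=\sum_{m>J}(S_m-S_{m-1})G$. Since $\alpha^*>0$, summing \eqref{e:diff} gives \eqref{e:semi}.
\end{proof}

\begin{remark}
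The proof of \eqref{e:semi} involves only the levels $m\ge J$. It therefore applies to any shape regular, quasi-uniform mesh of size $\simeq h$, by refining that mesh.
\end{remark}

\subsection{Solution of the Shifted Systems}\label{ss:cost}
We assume that the stiffness matrices are given and have a bounded number of nonzero entries per row, as for $a(w,\phi)=\int_\Omega A\nabla w\cdot\nabla\bar\phi\,dx$. Each of the following counts as one operation:
\begin{itemize}
\item an arithmetic operation;
\item the evaluation of an elementary function or a Mittag-Leffler function;
\item the inner product of $v$, or of $f(t)$ for one $t$, with a nodal basis function of some $\V_m$.
\end{itemize}
The inner products of $g$ with the nodal basis of $\V_m$ form the \emph{load vector} of $g$ on level $m$. It determines all coarser load vectors in $O(2^{dm})$ operations.

\begin{lemma}[Inexact Resolvents]\label{l:solver}
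For $z\in\Sigma$, $m\ge0$ and an integer $q\ge1$, there is a linear map $R_m^q(z):L^2\to\V_m$ with
\[
\|(R_m(z)-R_m^q(z))g\|_{\dH^{2s}}\le C8^{-q}\varepsilon_m\omega_m\|g\|_{\dH^{2\delta}} .
\]
The function $R^q_m(z)g$ is computed from the load vector of $g$ on level $m$ in at most $Cq2^{dm}$ operations.
\end{lemma}

The construction, given in Appendix~\ref{a:solver}, is a nested iteration followed by one sweep from fine to coarse levels.

\section{Approximation of the Homogeneous Problem}\label{s:hom}

\subsection{The Multilevel Sinc Quadrature}
We approximate each term of $S_J=\sum_{m=0}^J(S_m-S_{m-1})$ by its own rule. For $0\le m\le J$ set
\begin{equation}\label{e:nodes}
q_m=J-m+1,\qquad k_m=1/q_m,\qquad
Y_m=\{y\in k_m\mathbb Z:\dist(|y|,I_m)\le3q_m/\eta\}.
\end{equation}
Then $\#Y_m\le C\ell_Jq_m^2$. In the non-critical case the finest mesh thus carries a bounded number of nodes. With $\widetilde D_m(z):=R_m^{q_m}(z)-R_{m-1}^{q_m}(z)$, define
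\begin{equation}\label{e:Q}
Q_mG=\frac{k_m}{2\pi i}\sum_{y\in Y_m}z'(y)\,\widetilde D_m(z(y))\,G(z(y))\ \in\V_m .
\end{equation}

\subsection{Quadrature Error}
We need the standard estimate for the trapezoidal rule \cite[Theorem 2.20]{LB}. Let $g$ be analytic near $\Pi$ with $|g(y)|\le\Phi(\Re y)$ on $\Pi$, where $\Phi$ is bounded and decays exponentially. Then
\begin{equation}\label{e:sinc}
\Big|\int_\RR g(y)\,dy-k\sum_{y\in k\mathbb Z}g(y)\Big|\le
\frac{2e^{-\pi^2/(4k)}}{1-e^{-\pi^2/(4k)}}\int_\RR\Phi(x)\,dx .
\end{equation}
By duality this also holds for functions with values in a Hilbert space.

\begin{lemma}\label{l:quad}
For admissible $G$ and $0\le m\le J$,
\[
\|(S_m-S_{m-1}-Q_m)G\|_{\dH^{2s}}\le C\ell_J2^{-q_m}h^{2\alpha^*}[G].
\]
\end{lemma}
\begin{proof}
Write $q=q_m$, $k=k_m$ and $M=h_m^{2\alpha^*}[G]$. The error has three parts.

$\boxed1$ The function $g_m$ is analytic near $\Pi$ and satisfies \eqref{e:gm}. Since $\pi^2/4>\ln8$, \eqref{e:sinc} shows that replacing $\int_\RR g_m$ by $k\sum_{y\in k\mathbb Z}g_m(y)$ causes an error of at most $C\ell_m8^{-q}M$.

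$\boxed2$ The nodes of $k\mathbb Z\setminus Y_m$ form at most four arithmetic progressions. Along each of them $\Phi_m$ starts below $e^{-3q}$ and decreases by the factor $e^{-\eta k}$ per step. As $k\le1$,
\[
k\sum_{y\in k\mathbb Z\setminus Y_m}\Phi_m(y)\le\frac{4k\,e^{-3q}}{1-e^{-\eta k}}\le C8^{-q}.
\]
By \eqref{e:gm}, omitting these nodes causes an error of at most $C8^{-q}M$.

$\boxed3$ Lemma~\ref{l:solver} on the levels $m$ and $m-1$, together with \eqref{e:slow}, gives
\[
\|(D_m(z)-\widetilde D_m(z))g\|_{\dH^{2s}}\le C8^{-q}\varepsilon_m\omega_m\|g\|_{\dH^{2\delta}} .
\]
By Lemma~\ref{l:loc}, replacing $D_m$ by $\widetilde D_m$ causes an error of at most
\[
C8^{-q}M\,k\sum_{y\in k\mathbb Z}\Phi_m(y)\le C\ell_m8^{-q}M .
\]

Finally, $\ell_m\le\ell_J$, and $h_m^{2\alpha^*}\le4^qh^{2\alpha^*}$ because $\alpha^*\le1$.
\end{proof}

\subsection{The Total Error}
For $f=0$ the fully discrete solution is
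\begin{equation}\label{e:U}
U(t):=\sum_{m=0}^JQ_m\cE_tv
=\sum_{m=0}^J\frac{k_m}{2\pi i}\sum_{y\in Y_m}z'(y)\,e_{\gamma,1}(-t^\gamma z(y)^\beta)\,\widetilde D_m(z(y))v .
\end{equation}

\begin{theorem}[Total Error and Cost]\label{t:hom}
Let Assumption~\ref{a:reg} hold. Let $s\in[0,\frac12]$, $\delta\ge0$ and $\theta\in(0,1]$ satisfy $\theta\beta+\delta>s$, and let $\alpha^*=\min\{\alpha_s,\theta\beta+\delta-s\}$. Then, for $v\in\dH^{2\delta}$ and all $t>0$,
\[
\|E(t)v-U(t)\|_{\dH^{2s}}\le C\ell_J\,t^{-\gamma\theta}h^{2\alpha^*}\|v\|_{\dH^{2\delta}} .
\]
The functions $\widetilde D_m(z(y))v$ in \eqref{e:U} are independent of $t$ and are computed in at most $C\ell_Jh^{-d}$ operations. For any $t$, the nodal values of $U(t)\in\V_J$ are then obtained in at most $C\ell_Jh^{-d}$ operations. Here $\ell_J=1$ unless $\theta\beta+\delta-s=\alpha_s$, in which case $\ell_J=1+\log_2(1/h)$.
\end{theorem}
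\begin{proof}
With $G=\cE_tv$,
\[
E(t)v-U(t)=(S-S_J)G+\sum_{m=0}^J(S_m-S_{m-1}-Q_m)G .
\]
The error bound follows from Theorem~\ref{t:semi}, Lemma~\ref{l:quad}, \eqref{e:G} and $\sum_m2^{-q_m}\le1$.

By Lemma~\ref{l:solver}, the cost of all the functions $\widetilde D_m(z(y))v$ is at most
\[
C\sum_{m=0}^J\#Y_m\,q_m2^{dm}\le C\ell_J2^{dJ}\sum_{q\ge1}q^32^{-d(q-1)}\le C\ell_Jh^{-d}.
\]
To evaluate $U(t)$, form the $m$th term of \eqref{e:U} in the basis of $\V_m$, at cost $C\#Y_m2^{dm}$. Then add the terms from coarse to fine, prolongating the partial sum by one level each time. The total cost obeys the same bound.
\end{proof}

\begin{remark}[A Prescribed Time]
Let $0<\nu<\beta$. The bound $Ct^{-\gamma\nu/\beta}h^{2\alpha_s}$ of \cite[Theorem 3.3]{BLP} corresponds to the critical value $\theta=\nu/\beta$. For one prescribed $t$ it is also attained at cost $O(h^{-d})$, with no logarithm. Take $I_m=\{\max\{0,\ln t^{-\gamma/\beta}\}\}$ and $\eta=\min\{\nu,\beta-\nu\}$. Then
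\[
\frac{r\varepsilon_m\omega_m}{1+t^\gamma r^\beta}\le\frac{h_m^{2\alpha_s}r^\nu}{1+t^\gamma r^\beta}
\le Ct^{-\gamma\nu/\beta}h_m^{2\alpha_s}\Phi_m(\Re y).
\]
This replaces Lemma~\ref{l:loc} and \eqref{e:G} in the proofs above, with $\ell_m=1$.
\end{remark}

\begin{remark}[The Stationary Problem]
For $\theta=1$ the function $G(z)=z^{-\beta}g$ is admissible, with $[G]=\|g\|_{\dH^{2\delta}}$ and $SG=L^{-\beta}g$. The same proof therefore approximates $L^{-\beta}g$ with error $C\ell_Jh^{2\alpha^*}\|g\|_{\dH^{2\delta}}$ at cost $C\ell_Jh^{-d}$.
\end{remark}

\subsection{Lower Bounds}
In this subsection $t>0$ is fixed and constants may depend on it. The method \eqref{e:U} uses $n\simeq h^{-d}$ inner products of $v$. The following standard width argument shows that its order for $\theta=1$ is optimal when $\beta+\delta-s<\alpha_s$.

\begin{proposition}\label{p:info}
Let $\beta+\delta>s$. Any approximation of $E(t)v$ that depends only on $n\ge1$ linear functionals of $v$ has an $\dH^{2s}$ error of at least $cn^{-2(\beta+\delta-s)/d}$ for some $v$ with $\|v\|_{\dH^{2\delta}}=1$.
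\end{proposition}
\begin{proof}
The functionals vanish on some $v\in\operatorname{span}\{\psi_1,\dots,\psi_{n+1}\}$ with $\|v\|_{\dH^{2\delta}}=1$. The data $v$ and $-v$ receive the same approximation, so one of the two errors is at least $\|E(t)v\|_{\dH^{2s}}$. By positivity and \eqref{e:asym}, $e_{\gamma,1}(-t^\gamma\lambda^\beta)\ge c\lambda^{-\beta}$ for $\lambda\ge\lambda_1$. Hence $\|E(t)v\|_{\dH^{2s}}\ge c\lambda_{n+1}^{-(\beta+\delta-s)}$. The min-max principle and the inverse inequality, applied on the first $\V_m$ of dimension greater than $n$, give $\lambda_{n+1}\le Cn^{2/d}$.
\end{proof}

We next consider methods that work on one mesh. A quadrature rule with $n$ nodes yields an approximation $\rat(L_J)\pi_Jv$, where $\rat$ is a rational function of degree at most $n$. So does a rational Krylov method with $n$ poles, with $\rat$ depending on $v$ \cite{DHS}. Each pole requires a shifted system on the finest mesh.

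\begin{theorem}[Rational Approximation on One Mesh]\label{t:lower}
Let $\Omega=(0,1)^d$ and $L=-\Delta$, and let $\delta\ge0$ and $\sigma>0$ be arbitrary. There is $c>0$ such that for every sufficiently large $J$ some $v\in\dH^{2\delta}$ satisfies
\[
\|E(t)v-\rat(L_J)\pi_Jv\|>h^\sigma\|v\|_{\dH^{2\delta}}
\]
for all rational functions $\rat$ without poles in the spectrum of $L_J$ whose numerator and denominator have degree at most $c\ln^2(1/h)$.
\end{theorem}

The exponent $2$ matches the root-exponential rate of best rational approximation to $x^\beta$ on $[0,1]$, determined by Stahl \cite{St}. Here $\rat$ is tested only on a discrete spectrum and on one function $v$, so a separate argument is needed. It is given in Appendix~\ref{a:lower}.

\section{Approximation of the Non-homogeneous Problem}\label{s:nh}

Now let $v=0$, so that $u(t)=S\cW_tf$. Theorem~\ref{t:semi} already bounds the semi-discrete error. It remains to discretize $f$ in time.

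\subsection{Time Discretization}
For $\kappa>0$ write $\kappa=n+\kappa'$ with $n$ an integer and $0<\kappa'\le1$. The space $C^\kappa([0,\TT];\dH^{2\delta})$ consists of the functions whose $n$th derivative is H\"older continuous with exponent $\kappa'$, and $|f|_\kappa$ denotes the H\"older constant of that derivative. We write $\|f\|_\infty$ for the norm of $L^\infty(0,\TT;\dH^{2\delta})$.

Assume $\kappa>2\alpha^*/d$, and choose $\rho$ and $N_m$ with
\begin{equation}\label{e:rho}
2\alpha^*/\kappa<\rho<d,\qquad N_m=\lceil2^{\rho q_m}\rceil .
\end{equation}
Divide $[0,\TT]$ into $N_m$ equal intervals. Let $f_m=\sum_i\varphi_{m,i}\,f(t_{m,i})$ be the continuous piecewise polynomial interpolant of degree $\lceil\kappa\rceil$ at equispaced nodes $t_{m,i}$, with Lagrange basis $\varphi_{m,i}$. Thus fine meshes in space are paired with coarse meshes in time. Local stability of the interpolation and Taylor's formula give
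\begin{equation}\label{e:interp}
\|f_m\|_\infty\le C\|f\|_\infty,\qquad\|f-f_m\|_\infty\le C(\TT/N_m)^\kappa|f|_\kappa .
\end{equation}
The fully discrete solution is
\begin{equation}\label{e:Unh}
\begin{aligned}
U(t)&:=\sum_{m=0}^JQ_m\cW_tf_m\\
&=\sum_{m=0}^J\frac{k_m}{2\pi i}\sum_{y\in Y_m}\sum_i z'(y)\,(\cW_t\varphi_{m,i})(z(y))\,\widetilde D_m(z(y))f(t_{m,i}).
\end{aligned}
\end{equation}

The scalar weights are explicit. On $[0,\TT]$, each $\varphi_{m,i}$ is a linear combination of a bounded number of truncated powers $(\cdot-t_*)_+^j$ with $t_*\ge0$ and $0\le j\le\lceil\kappa\rceil$. Integrating the series term by term gives
\begin{equation}\label{e:weights}
\big(\cW_t(\cdot-t_*)_+^j\big)(z)=j!\,(t-t_*)_+^{\gamma+j}\,e_{\gamma,\gamma+j+1}\big(-(t-t_*)_+^\gamma z^\beta\big).
\end{equation}

\subsection{Total Error}
\begin{theorem}[Total Error and Cost]\label{t:nh}
Under the assumptions of Theorem~\ref{t:hom}, let $\kappa>2\alpha^*/d$ and $f\in C^\kappa([0,\TT];\dH^{2\delta})$. Then, for $0<t\le\TT$,
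\[
\|u(t)-U(t)\|_{\dH^{2s}}\le C\ell_J\,t^{\gamma(1-\theta)}h^{2\alpha^*}\big(\|f\|_\infty+\TT^\kappa|f|_\kappa\big),
\]
with $C$ independent of $\TT$. The functions $\widetilde D_m(z(y))f(t_{m,i})$ in \eqref{e:Unh} are independent of $t$ and are computed in at most $C\ell_Jh^{-d}$ operations. Each evaluation of $U(t)$ then takes at most $C\ell_Jh^{-d}$ operations.
\end{theorem}
\begin{proof}
$\boxed1$ We split the error as
\begin{align*}
u(t)-U(t)=(S-S_J)\cW_tf&+\sum_{m=0}^J(S_m-S_{m-1}-Q_m)\cW_tf_m\\
&+\sum_{m=0}^J(S_m-S_{m-1})\cW_t(f-f_m).
\end{align*}
By Theorem~\ref{t:semi}, Lemma~\ref{l:quad}, \eqref{e:G} and \eqref{e:interp}, the first two terms are bounded by $C\ell_Jt^{\gamma(1-\theta)}h^{2\alpha^*}\|f\|_\infty$. By \eqref{e:diff}, \eqref{e:G} and \eqref{e:interp}, the third is bounded by
\[
C\ell_Jt^{\gamma(1-\theta)}\TT^\kappa|f|_\kappa\sum_{m=0}^Jh_m^{2\alpha^*}N_m^{-\kappa}
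\le C\ell_Jt^{\gamma(1-\theta)}\TT^\kappa|f|_\kappa\,h^{2\alpha^*}\sum_{q\ge1}2^{(2\alpha^*-\rho\kappa)q}.
\]
The series converges by \eqref{e:rho}.

$\boxed2$ Level $m$ requires at most $CN_m$ load vectors on $\V_m$, and $2\#Y_m$ applications of Lemma~\ref{l:solver} for each. The total cost is at most
\begin{equation}\label{e:costnh}
C\sum_{m=0}^JN_m\,\#Y_m\,q_m2^{dm}\le C\ell_J2^{dJ}\sum_{q=1}^{J+1}q^32^{(\rho-d)q}.
\end{equation}
This is $O(\ell_Jh^{-d})$ because $\rho<d$. By \eqref{e:weights}, each weight takes a bounded number of operations. Summing \eqref{e:Unh} from coarse to fine therefore obeys the same bound.
\end{proof}

\begin{remark}[Regularity in Time]
Since $H^2(0,\TT;\dH^{2\delta})\subset C^{3/2}([0,\TT];\dH^{2\delta})$ and $\alpha^*\le1$, the hypothesis of \cite[Theorem 5.6]{BLP} implies ours when $d\ge2$. For $d=3$, any $\kappa>2/3$ suffices. If $\kappa\le2\alpha^*/d$, the error bound still holds for every $\rho>2\alpha^*/\kappa$, and \eqref{e:costnh} gives the cost $O(\ell_J(J+1)^3h^{-\rho})$.
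\end{remark}

\begin{remark}[The Cost Model]
One evaluation of \eqref{e:U} or \eqref{e:Unh} uses $O((J+1)^42^{\rho J})$ values of Mittag-Leffler functions, with $\rho=0$ for \eqref{e:U}. The cost bounds thus persist if each value costs a power of $\ln(1/h)$. The convention on inner products matters more. For $v$, only the load vector on level $J$ is needed. For $f$, we use that a load vector on level $m$ costs $O(2^{dm})$. The effect of numerical integration of the data in space is not analyzed here.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{l:res}}\label{a:res}
By \eqref{e:rot}, $|\lambda-z|=|\lambda-\bar z|\ge c_0(\lambda+r)$ for $\lambda\ge\lambda_1$. Hence
\begin{equation}\label{e:spec}
\lambda^\tau|\lambda-z|^{-1}\le Cr^{\tau-1},\qquad0\le\tau\le1 .
\end{equation}
Also, \eqref{e:approx} shows that for $0\le\tau\le\alpha$,
\begin{equation}\label{e:en}
\tn{w-\pi_mw}\le Ch_m^\tau\|w\|_{\dH^{1+\tau}}\qquad\text{if }rh_m^2\le1 .
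\end{equation}

$\boxed1$ We prove (a). Let $\|g\|_{\dH^{2\delta}}=1$ and $w=R(z)g$. By \eqref{e:coer} and C\'ea's lemma,
\[
\tn{w-R_m(z)g}\le c_0^{-1}\tn{w-\pi_mw}.
\]
If $rh_m^2\le1$, use \eqref{e:en} with $\tau=\alpha$ and \eqref{e:spec} with $\tau=\frac12(1+\alpha)-\delta$. This gives
\[
\tn{w-\pi_mw}\le Ch_m^\alpha r^{(\alpha-1)/2-\delta}=C\varepsilon_m .
\]
If $rh_m^2>1$, let $\sigma=\max\{\frac12,\delta\}$, so that $\sigma-\frac12\le\delta$. By \eqref{e:approx} and \eqref{e:spec},
\begin{align*}
\|w-\pi_mw\|_{\dH^1}&\le Ch_m^{2\sigma-1}r^{\sigma-\delta-1}=C(rh_m^2)^{\sigma-1/2}r^{-\delta-1/2}\le Ch_m^{2\delta}r^{-1/2},\\
r^{1/2}\|w-\pi_mw\|&\le Cr^{1/2}h_m^{2\delta}\|w\|_{\dH^{2\delta}}\le Ch_m^{2\delta}r^{-1/2}.
\end{align*}
The right sides equal $C\varepsilon_m$. This bounds the first term in (a).

For $m\ge1$, the bound for $D_m(z)g$ follows from the triangle inequality and \eqref{e:slow}. For $m=0$ we use in addition $\tn w\le Cr^{-1/2}\le C\varepsilon_0$, which holds because $r\ge c$ on $\Sigma$.

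$\boxed2$ We prove (b). If $m=0$ or $rh_m^2\ge\frac14$, then $\omega_m\simeq r^{-1/2}h_m^{-2s}$. The claim follows from \eqref{e:inv} and $\|\chi\|\le r^{-1/2}\tn\chi$.

Otherwise $m\ge1$ and $rh_{m-1}^2<1$. Define $\psi=(L-\bar z)^{-1}L^{2s}\chi$ by its eigenfunction expansion. Since $\frac12(1+\alpha')+s\le1$, \eqref{e:spec} gives
\[
\|\psi\|_{\dH^{1+\alpha'}}\le Cr^{(\alpha'-1)/2+s}\|\chi\|_{\dH^{2s}} .
\]
By orthogonality and \eqref{e:en} on level $m-1$,
\[
\|\chi\|_{\dH^{2s}}^2=a_z(\chi,\psi)=a_z(\chi,\psi-\pi_{m-1}\psi)
\le C\tn\chi\,h_m^{\alpha'}r^{(\alpha'-1)/2+s}\|\chi\|_{\dH^{2s}} .
\]
As $h_m^{\alpha'}r^{(\alpha'-1)/2+s}=\omega_m$, this proves (b). Galerkin orthogonality shows that (b) applies to $\chi=D_m(z)g$, which gives the last assertion.\qed

\section{Proof of Lemma~\ref{l:solver}}\label{a:solver}
The first two steps use known tools: the preconditioner of Bramble, Pasciak and Xu \cite{BPX} with weights adapted to the shift (cf.\ \cite{Bo,BPV}), a Richardson iteration with a complex parameter (cf.\ \cite{MT}), and nested iteration \cite{Ha}. They control the error in the energy norm. The third step passes to the $\dH^{2s}$ norm.

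$\boxed1$ \emph{An iteration on level $l$.} Put $\mu_i=(h_i^{-2}+r)^{-1}$. Let $b_i=\mu_i-\mu_{i+1}>0$ for $i<l$, and $b_l=\mu_l$. On $\V_l$ define
\[
B_l\chi=\sum_{i=0}^lb_ih_i^{-d}\sum_\phi(\chi,\phi)\phi,
\]
where $\phi$ runs through the nodal basis of $\V_i$. The mass matrix of $\V_i$ is spectrally equivalent to $h_i^d$ times the identity. Therefore
\[
(B_l\chi,\chi)\simeq\sum_{i=0}^lb_i\|\pi_i\chi\|^2=\sum_{i=0}^l\mu_i\|(\pi_i-\pi_{i-1})\chi\|^2 .
\]
The operators $\pi_i-\pi_{i-1}$ are mutually orthogonal projections that sum to the identity on $\V_l$. Taking inverses and using \eqref{e:bpx}, we obtain
\[
(B_l^{-1}\chi,\chi)\simeq\sum_{i=0}^l(h_i^{-2}+r)\|(\pi_i-\pi_{i-1})\chi\|^2\simeq\tn\chi^2,
\]
uniformly in $l$ and $z$.

To solve $(L_l-z)x=F$ in $\V_l$, iterate
\[
x\leftarrow x+\vartheta\xi B_l\big(F-(L_l-z)x\big),
\]
with $\xi$ from \eqref{e:rot}. A step needs only the load vector of the residual and costs $O(2^{dl})$ operations. It multiplies the error by $I-\vartheta K$, where $K=\xi B_l(L_l-z)$. In the inner product $(B_l^{-1}\cdot,\cdot)$, \eqref{e:coer} shows that $K$ has norm at most $C$ and Hermitian part at least $c$. For $\vartheta=c/C^2$, the norm of $I-\vartheta K$ is thus at most $(1-c^2/C^2)^{1/2}$. Consequently, for every integer $j\ge1$, $O(j2^{dl})$ operations reduce the error in $\tn\cdot$ by the factor $2^{-j}$.

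$\boxed2$ \emph{Nested iteration.} Let $\|g\|_{\dH^{2\delta}}=1$, $w_l=R_l(z)g$ and $x_{-1}=0$. For $l=0,\dots,m$, compute an approximation $x_l$ of $w_l$ by starting from $x_{l-1}$ and reducing the error by the factor $\frac18$. Lemma~\ref{l:res}(a) gives $\tn{w_l-w_{l-1}}\le C_1\varepsilon_l$. By induction and \eqref{e:slow},
\[
\tn{w_l-x_l}\le\tfrac18\big(C_1\varepsilon_l+4C_1\varepsilon_l\big)\le C_1\varepsilon_l .
\]
On level $m$, iterate further to gain the factor $8^{-q}$. The result $\tilde x$ has an error $\er_m:=w_m-\tilde x$ with
\[
\tn{\er_m}\le C_18^{-q}\varepsilon_m .
\]
The cost so far is $O(q2^{dm})$.

$\boxed3$ \emph{A sweep from fine to coarse.} Let $P_l$ be the Galerkin projection onto $\V_l$ for the form $a_z$. Its norm in $\tn\cdot$ is at most $c_0^{-1}$, and $P_lP_{l+1}=P_l$. For $l=m-1,\dots,0$, compute an approximation $\chi_l\in\V_l$ of $P_l\er_{l+1}$ by starting from zero and reducing the error by the factor $c_0/4$. Set $\er_l=\er_{l+1}-\chi_l$. We define
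\[
R_m^q(z)g:=\tilde x+\sum_{l<m}\chi_l .
\]
This is linear in $g$, and its error is $\er_0$.

The right side of the problem for $\chi_l$ is the functional $a_z(\er_{l+1},\cdot)$ on $\V_l$. For $l=m-1$ it is the restriction of $(g,\cdot)-a_z(\tilde x,\cdot)$. For smaller $l$ it is obtained from the previous right side by subtracting $a_z(\chi_{l+1},\cdot)$ and restricting. Hence the sweep costs $O(2^{dm})$ operations, including the final sum from coarse to fine.

By construction,
\[
\tn{P_l\er_l}=\tn{P_l\er_{l+1}-\chi_l}\le\tfrac{c_0}4\tn{P_l\er_{l+1}}\le\tfrac14\tn{P_{l+1}\er_{l+1}},
\]
so $\tn{P_l\er_l}\le4^{l-m}\tn{\er_m}$. The difference $\er_0-\er_l$ lies in $\V_{l-1}$, where $P_l-P_{l-1}$ vanishes. Thus
\[
\er_0=\sum_{l=0}^m(P_l-P_{l-1})\er_0=\sum_{l=0}^m(I-P_{l-1})P_l\er_l .
\]
Lemma~\ref{l:res}(b) applies to each term. With \eqref{e:slow} we conclude that
\[
\|\er_0\|_{\dH^{2s}}\le C\sum_{l=0}^m\omega_l4^{l-m}\tn{\er_m}
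\le C\omega_m\sum_{l=0}^m2^{l-m}\tn{\er_m}\le C8^{-q}\varepsilon_m\omega_m .
\]
This completes the proof.\qed

\section{Proof of Theorem~\ref{t:lower}}\label{a:lower}
We use the classical fact that a Loewner matrix of a rational function has rank at most its degree. It suffices to consider $\sigma\le\beta$. Set
\[
X=h^{-\sigma/(3\delta+4)},\quad\Lambda=\ln X,\quad\tau=X^{-\beta/2},\quad
n+1=\Big\lfloor\frac{\beta\Lambda^2}{8\pi^2}\Big\rfloor,\quad k=\frac\Lambda{n+1}.
\]
Throughout, $J$ is large. Then $n\simeq\ln^2(1/h)$ and $4\tau<k\le1$. We show that no $\rat$ of degree at most $n$ has the accuracy in question.

$\boxed1$ \emph{Choice of eigenvalues.} The numbers $\pi^2(j^2+d-1)$, $j\ge1$, are eigenvalues of $L$. Above $X$, their logarithms have gaps $O(X^{-1/2})=o(\tau)$. Since $\Omega$ is convex, $\|L^{-1}-L_J^{-1}\pi_J\|_{L^2\to L^2}\le Ch^2$. By Weyl's inequality, every eigenvalue $\lambda\le X^2$ of $L$ has a partner $\lambda'$ in the spectrum of $L_J$ with
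\[
|\ln(\lambda'/\lambda)|\le Ch^2X^2=o(\tau).
\]
Hence every subinterval of $[\Lambda,2\Lambda]$ of length $\tau$ contains the logarithm of an eigenvalue of $L_J$. For $0\le i\le n$, choose eigenvalues $x_i,y_i\in[X,X^2]$ of $L_J$ with
\[
\ln x_i\in\Lambda+ik+[0,\tau],\qquad\ln y_i\in\Lambda+ik+[2\tau,3\tau].
\]
They are distinct, and $w_{ij}:=\ln(y_j/x_i)$ satisfies
\begin{equation}\label{e:wij}
|w_{ij}|\ge\tau,\qquad|w_{ij}-(j-i)k|\le3\tau .
\end{equation}

$\boxed2$ \emph{Choice of $v$.} Let $\chi$ be the sum of $2n+2$ orthonormal eigenfunctions of $L_J$, one for each chosen eigenvalue. Let $v$ be the projection of $\chi$ onto the span of the $\psi_j$ with $\lambda_j\le X^3$. Then
\[
\|\chi-v\|\le X^{-3/2}\|\chi\|_{\dH^1}\le X^{-1/2}(2n+2)^{1/2}\le\tfrac12,\qquad
\|v\|_{\dH^{2\delta}}\le CX^{3\delta}\Lambda .
\]
In particular, the coefficient of $v$ along each of these eigenfunctions has modulus at least $\frac12$.

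Suppose that some $\rat$ of degree at most $n$ satisfies $\|E(t)v-\rat(L_J)\pi_Jv\|\le h^\sigma\|v\|_{\dH^{2\delta}}$. Put $F(x)=e_{\gamma,1}(-t^\gamma x^\beta)$. Theorem~\ref{t:semi} with $\alpha=\theta=1$, for $L^2$ data and the $L^2$ norm, gives $\|E(t)v-F(L_J)\pi_Jv\|\le Ch^{2\beta}\|v\|$. Hence, at each chosen eigenvalue $x$,
\[
|F(x)-\rat(x)|\le2\|(F-\rat)(L_J)\pi_Jv\|\le Ch^\sigma X^{3\delta}\Lambda=CX^{-4}\Lambda .
\]
Let $K=t^{-\gamma}/\Gamma(1-\gamma)$. By \eqref{e:asym} and $X\le x\le X^2$, it follows that
\begin{equation}\label{e:rel}
\rat(x)=Kx^{-\beta}\big(1+O(\tau^2)\big),\qquad x\in\{x_i,y_i:0\le i\le n\}.
\end{equation}

$\boxed3$ \emph{A singular matrix.} Define the matrix $\mathsf A$ of order $n+1$ by
\[
\mathsf A_{ij}=K^{-1}(x_iy_j)^{(1+\beta)/2}\,\frac{\rat(x_i)-\rat(y_j)}{y_j-x_i}.
\]
If $\rat=P/Q$, then $(P(x)Q(y)-P(y)Q(x))/(y-x)$ is a polynomial of degree less than $n$ in each variable. So $\mathsf A$ has rank at most $n$.

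Let $\varphi(w)=\sinh(\beta w/2)/\sinh(w/2)$, which is even and Lipschitz on $\RR$. By \eqref{e:rel} and \eqref{e:wij},
\[
\mathsf A_{ij}=\varphi(w_{ij})+O(\tau^2)\frac{\cosh(\beta w_{ij}/2)}{|\sinh(w_{ij}/2)|}
=\varphi((j-i)k)+O(\tau).
\]
The symmetric matrix $\mathsf B=(\varphi((j-i)k))_{i,j}$ is thus within $C(n+1)\tau\le C\Lambda^2X^{-\beta/2}$ of a singular matrix in the spectral norm.

$\boxed4$ \emph{The contradiction.} The Fourier transform of $\varphi$ is \cite[Section 3.98]{GR}
\[
\widehat\varphi(\zeta)=\int_\RR\varphi(w)e^{-i\zeta w}\,dw=\frac{2\pi\sin\pi\beta}{\cosh2\pi\zeta+\cos\pi\beta}\ge ce^{-2\pi|\zeta|}.
\]
Let $\mathbf a=(a_j)\in\mathbb C^{n+1}$ be a unit vector. Restricting the integral below to $|\zeta|\le\pi/k$ and applying Parseval's identity, we find
\[
\mathbf a^*\mathsf B\,\mathbf a=\frac1{2\pi}\int_\RR\widehat\varphi(\zeta)\Big|\sum_{j=0}^na_je^{ijk\zeta}\Big|^2d\zeta
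\ge ck^{-1}e^{-2\pi^2/k}\ge cX^{-\beta/4}.
\]
The last step uses $k\le1$ and $2\pi^2/k\le\beta\Lambda/4$. Together with Step~3, this gives $cX^{-\beta/4}\le C\Lambda^2X^{-\beta/2}$, which is false for large $J$.\qed

\begin{thebibliography}{99}
\bibitem{B+} L. Banjai, J. M. Melenk, R. H. Nochetto, E. Ot\'arola, A. J. Salgado and C. Schwab, Tensor FEM for spectral fractional diffusion, \emph{Found. Comput. Math.} 19 (2019), 901--962.
\bibitem{BB} A. Bespalov and R. Bulle, An adaptive multimesh rational approximation scheme for the spectral fractional Laplacian, arXiv:2504.03408.
\bibitem{BLP} A. Bonito, W. Lei and J. E. Pasciak, Numerical approximation of space-time fractional parabolic equations, arXiv:1704.04254.
\bibitem{BP} A. Bonito and J. E. Pasciak, Numerical approximation of fractional powers of elliptic operators, \emph{Math. Comp.} 84 (2015), 2083--2110.
\bibitem{Bo} F. A. Bornemann, An adaptive multilevel approach to parabolic equations III, \emph{Impact Comput. Sci. Engrg.} 4 (1992), 1--45.
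\bibitem{BY} F. Bornemann and H. Yserentant, A basic norm equivalence for the theory of multilevel methods, \emph{Numer. Math.} 64 (1993), 455--476.
\bibitem{BPV} J. H. Bramble, J. E. Pasciak and P. S. Vassilevski, Computational scales of Sobolev norms with application to preconditioning, \emph{Math. Comp.} 69 (2000), 463--480.
\bibitem{BPX} J. H. Bramble, J. E. Pasciak and J. Xu, Parallel multilevel preconditioners, \emph{Math. Comp.} 55 (1990), 1--22.
\bibitem{DHS} T. Danczul, C. Hofreither and J. Sch\"oberl, A unified rational Krylov method for elliptic and parabolic fractional diffusion problems, arXiv:2103.13068.
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.
\bibitem{Ha} W. Hackbusch, \emph{Multi-Grid Methods and Applications}, Springer, 1985.
\bibitem{HPS} H. Harbrecht, M. Peters and M. Siebenmorgen, On multilevel quadrature for elliptic stochastic partial differential equations, in \emph{Sparse Grids and Applications}, Springer, 2013, 161--179.
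\bibitem{He} S. Heinrich, Multilevel Monte Carlo methods, in \emph{Large-Scale Scientific Computing}, Lecture Notes in Comput. Sci. 2179, Springer, 2001, 58--67.
\bibitem{H} C. Hofreither, A unified view of some numerical methods for fractional diffusion, \emph{Comput. Math. Appl.} 80 (2020), 332--350.
\bibitem{KST} A. A. Kilbas, H. M. Srivastava and J. J. Trujillo, \emph{Theory and Applications of Fractional Differential Equations}, Elsevier, 2006.
\bibitem{LB} J. Lund and K. L. Bowers, \emph{Sinc Methods for Quadrature and Differential Equations}, SIAM, 1992.
\bibitem{MT} W. McLean and V. Thom\'ee, Iterative solution of shifted positive-definite linear systems arising in a numerical method for the heat equation based on Laplace transformation and quadrature, \emph{ANZIAM J.} 53 (2011), 134--155.
\bibitem{MR} J. M. Melenk and A. Rieder, An exponentially convergent discretization for space-time fractional parabolic equations using $hp$-FEM, arXiv:2202.02067.
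\bibitem{NOS} R. H. Nochetto, E. Ot\'arola and A. J. Salgado, A PDE approach to space-time fractional parabolic problems, \emph{SIAM J. Numer. Anal.} 54 (2016), 848--873.
\bibitem{O} P. Oswald, \emph{Multilevel Finite Element Approximation}, Teubner, 1994.
\bibitem{P} H. Pollard, The completely monotonic character of the Mittag-Leffler function $E_a(-x)$, \emph{Bull. Amer. Math. Soc.} 54 (1948), 1115--1116.
\bibitem{R} A. Rieder, Double exponential quadrature for fractional diffusion, arXiv:2012.05588.
\bibitem{St} H. Stahl, Best uniform rational approximation of $x^\alpha$ on $[0,1]$, \emph{Acta Math.} 190 (2003), 241--306.
\end{thebibliography}

\end{document}
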